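\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in,top=1in,bottom=1in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gx}{\mathcal{G}^x_x}
\newcommand{\PCG}{\Gamma_c(\mathcal{G};\mathcal{B})}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
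\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[KMS weights]{KMS weights on the $C^*$-algebras of arbitrary Fell bundles over \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the KMS weights on the full $C^*$-algebra of any Fell bundle over any \'etale groupoid, for any dynamics that preserves the fibres. No countability, saturation or unitality is assumed, and the groupoid need not be Hausdorff. The weights correspond to pairs consisting of a conformal weight on the unit algebra and an invariant continuous field of traces on twisted group algebras. We then examine the description by measurable fields on isotropy algebras, due to Neshveyev and to Afsar and Sims. We prove a version of it for all Fell bundles over second-countable groupoids, among others, and we show that it is false in general. It fails for a transformation groupoid on the Cantor set, and for countably covered groupoids over a given compact space it is equivalent to the strong lifting property.
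\end{abstract}

\maketitle

\section{Introduction}

The KMS condition singles out the equilibrium states of a $C^*$-dynamical system \cite{BR}. At inverse temperature zero it is the trace identity, and for nonunital algebras it is natural to impose it on weights as well as on states. Many of the systems whose equilibria have been computed come from an \'etale groupoid, often with a twist or with noncommutative coefficients. Fell bundles cover all of these constructions, so one would like a single theorem that reads off the KMS weights from the bundle.

The model result concerns a second-countable \'etale groupoid and the dynamics induced by a real cocycle $c$. Extending work of Renault \cite{Re}, Neshveyev \cite{N} parameterised the KMS$_\beta$ states by quasi-invariant measures with Radon--Nikodym cocycle $e^{-\beta c}$ together with invariant measurable fields of traces on the isotropy groups. Afsar and Sims \cite[Theorem~3.4]{AS} carried this over to separable Fell bundles in which each fibre is generated by one unitary element, depending continuously on the base point. Later work treats non-Hausdorff groupoids \cite{NS} and weights \cite{Chr}. The most general results of this kind that we know are those of Holkar and Hossain \cite{HH}, on KMS states for separable saturated bundles over second-countable Hausdorff groupoids, and of Neshveyev \cite[Theorem~3.15]{N2}, on KMS weights for line bundles that are trivial over each of countably many bisections covering the groupoid. All of these theorems use countability, and all are for dynamics induced by a cocycle. They also stop at the isotropy algebras, so they do not simplify the problem when the groupoid is a group.

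Our main result, Theorem~\ref{thm:main}, has none of these restrictions. It applies to every Fell bundle over every \'etale groupoid, every dynamics preserving the fibres, and every KMS weight. Such a weight restricts to a \emph{conformal} weight $\rho$ on the algebra of sections over the unit space. To each character $\omega$ of the centre of the von Neumann algebra of $\rho$ we attach a subgroup $H_\omega$ of an isotropy group, and a line bundle over it. The KMS weights extending $\rho$ then correspond bijectively to the invariant continuous fields of traces on the resulting twisted group algebras. So, however complicated the fibres are, the choices that remain once $\rho$ is fixed are described by scalar-valued data. Criteria for existence, uniqueness and factoriality follow in Corollary~\ref{cor:main}.

We next ask when the weights can be described by measurable fields over the unit space itself. Theorem~\ref{thm:fields} gives such a description for groupoids covered by countably many bisections, provided that either the bundle is countably generated or the unit space is $\sigma$-compact and has the strong lifting property. It covers the KMS states, and more generally the locally finite KMS weights, of every Fell bundle over a second-countable groupoid. It contains \cite[Theorem~3.4]{AS} and \cite[Theorem~3.15]{N2}, and includes the setting of \cite{HH}. For general fibres the measure need not be quasi-invariant, and the two familiar conditions merge into one.

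One might hope to remove the hypotheses of Theorem~\ref{thm:fields} as well. We show that this is impossible. Without a countable cover the conclusion fails even for the trivial line bundle over a transformation groupoid on the Cantor set (Theorem~\ref{thm:cantor}). With a countable cover, it holds for all bundles and groupoids over a given compact space exactly when that space has the strong lifting property (Theorem~\ref{thm:lifting}).

The idea that tracial extensions to a crossed product by a discrete group are controlled by the inner parts of the automorphisms, in the sense of Kallman \cite{Kal}, is Ursu's \cite{U}. Christensen and Thomsen \cite[Section~3]{CT} adapted Ursu's method to KMS states, which they describe by equivariant completely positive maps when the dynamics fixes a regular subalgebra pointwise. Our Proposition~\ref{prop:exp} is a version of their theorem for weights and for dynamics that move the subalgebra. The link between strong liftings and disintegration of measures is due to A. and C.~Ionescu Tulcea \cite{IT}. We make no use of Renault's Disintegration Theorem. We do keep the \'etale hypothesis throughout, and we prove nothing about other locally compact groupoids.

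\medskip

Section~\ref{sec:prelim} collects what we need about Fell bundles and weights. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:fields} treats measurable fields, and Section~\ref{sec:sharp} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groupoids}
Throughout, $\GG$ is an \emph{\'etale groupoid}: a topological groupoid whose unit space $X$ is locally compact and Hausdorff, and whose range and source maps $r,s$ are local homeomorphisms. We put $\GG_x=s^{-1}(x)$ and $\GG_x^y=s^{-1}(x)\cap r^{-1}(y)$. A \emph{bisection} is an open set on which $r$ and $s$ are injective, and the letters $U,V$ always denote bisections. The bisections form an inverse semigroup. Each $U$ defines a homeomorphism $T_U=r\circ(s|_U)^{-1}:s(U)\to r(U)$, whose set of fixed points we call $\Fix(U)$.

\subsection{Fell bundles}
A \emph{Fell bundle} $\BB$ over $\GG$ is an upper semicontinuous Banach bundle with a continuous associative bilinear multiplication $B(\gamma)\times B(\gamma')\to B(\gamma\gamma')$ and a continuous involution $B(\gamma)\to B(\gamma^{-1})$, such that $\|\xi\eta\|\le\|\xi\|\|\eta\|$, $\|\xi^*\xi\|=\|\xi\|^2$ and $\xi^*\xi\ge0$. We do not assume that it is saturated. See \cite[Section~7]{KM} or \cite{HH2} for the facts in the next paragraph.

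Every element of $B(\gamma)$, for $\gamma\in U$, is the value of a section in $\Gamma_c(U;\BB)$. The span $\PCG$ of the spaces $\Gamma_c(U;\BB)$, with sections extended by zero, is a $*$-algebra under convolution. Its completion in the largest $C^*$-norm is
\[
A:=C^*(\GG;\BB).
\]
The spaces $A_U:=\Gamma_0(U;\BB)$ embed isometrically in $A$, and $A_UA_V\subseteq A_{UV}$ and $A_U^*=A_{U^{-1}}$. The \emph{unit algebra} $A_X$ contains an approximate identity for $A$. Functions in $C_0(X)$ act as multipliers of $A$ that commute with $A_X$, and $hb=b(h\circ T_U)$ for $b\in A_U$ and $h\in C_c(r(U))$.

For $x\in X$ we write $A(x):=C^*(\Gx;\BB)$ for the \emph{isotropy algebra}, and we regard the fibres over $\Gx$ as subspaces of it. For a section $f$, we write $f|_x$ for its restriction to $\Gx$, and $\|f\|_x:=\sum_{u\in\Gx}\|f(u)\|$.

\begin{lemma}\label{lem:local}
Let $f=\sum_{i=1}^mf_i$ with $f_i\in\Gamma_c(U_i;\BB)$, and fix $x\in X$ and $\varepsilon>0$. For $\gamma\in\GG_x\cap\bigcup_iU_i$, let $V_\gamma$ be the intersection of the $U_i$ that contain $\gamma$. There is $h\in C_c(X)$ with $0\le h\le1$ and $h=1$ near $x$ such that
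\begin{itemize}
\item[(i)] $f_ih=0$ if $x\notin s(U_i)$, and $f_ih\in\Gamma_c(V_\gamma;\BB)$ if $\gamma\in\GG_x\cap U_i$;
\item[(ii)] the section $f_\gamma:=\sum_{i:\gamma\in U_i}f_ih$ has norm at most $\|f(\gamma)\|+\varepsilon$; and
\item[(iii)] $\|hfh\|\le\|f\|_x+m\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Any $h$ with small enough support will do. For (i), note that $s(\supp f_i)$ is a compact subset of $s(U_i)$, and that $s(V_\gamma)$ is a neighbourhood of $x$. For (ii), the section $\sum_{i:\gamma\in U_i}f_i|_{V_\gamma}$ is continuous with value $f(\gamma)$ at $\gamma$, and the norm is upper semicontinuous. Since $X$ is Hausdorff, we can also arrange that $hf_\gamma=0$ whenever $r(\gamma)\ne x$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $C$ be a unital $C^*$-algebra, and let $F:\PCG\to C$ be a linear map that is contractive on each $\Gamma_c(U;\BB)$. Suppose that $\sum_{i,j}c_i^*F(f_i^*f_j)c_j\ge0$ for all finite families $f_i\in\PCG$ and $c_i\in C$. Then $F$ extends to a positive contraction on $A$.
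\end{lemma}
\begin{proof}
Give $\PCG\odot C$ the semi-inner product $\langle f\otimes c,g\otimes c'\rangle=c^*F(f^*g)c'$. If $f\in\Gamma_c(U;\BB)$, then $\|f\|^2-f^*f=d^*d$ for some $d$ in the unitisation of $A_X$, and $d$ multiplies $\PCG$ into itself. So left multiplication by $f$ is bounded. We obtain a representation of $\PCG$, and hence of $A$, on the Hilbert module completion. For a contraction $a\in\Gamma_c(X;\BB)$, it follows that $\|F(a^*fa)\|=\|\langle a\otimes1,fa\otimes1\rangle\|\le\|f\|$ for all $f\in\PCG$. Letting $a$ run through an approximate identity gives $\|F(f)\|\le\|f\|$.
\end{proof}

\begin{lemma}\label{lem:induce}
If $\psi$ is a state of $A(x)$, then $f\mapsto\psi(f|_x)$ extends to a state of $A$, which we also call $\psi$. It satisfies $\psi(ha)=\psi(ah)=h(x)\psi(a)$ for $h\in C_0(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extend}, the only point is that $(f^*f)|_x\ge0$ in $A(x)$. This element is a finite sum of convolutions $g^*g$, where $g$ is the restriction of $f$ to one of the sets $\GG_x^y$. Put $c=\sum_\gamma g(\gamma)g(\gamma)^*\in B(y)$ and $\xi_\gamma=(c+\varepsilon)^{-1/2}g(\gamma)$. Each $\xi_\gamma^*g$ is supported in $\Gx$, so
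$g^*c(c+\varepsilon)^{-1}g=\sum_\gamma(\xi_\gamma^*g)^*(\xi_\gamma^*g)\ge0$. The left side tends to $g^*g$ as $\varepsilon\to0$.
\end{proof}

\subsection{Dynamics}
A \emph{dynamics} on $\BB$ is a continuous action $\alpha$ of $\R$ on $\BB$ such that each $\alpha_t$ maps every fibre linearly onto itself and respects the multiplication and involution. For example, a continuous cocycle $c:\GG\to\R$ gives $\alpha_t(\xi)=e^{itc(\gamma)}\xi$ for $\xi\in B(\gamma)$. A dynamics induces strongly continuous actions on $A$ and on each $A(x)$. The action on $A$ preserves each $A_U$ and fixes the multipliers $C_0(X)$.

We fix $\alpha$ and $\beta\in\R$, and put
\[
\sigma_t:=\alpha_{-\beta t}.
\]
We use the same letter for the extension of $\sigma$ to biduals and, entrywise, to matrices. The operators $R_n=\sqrt{n/\pi}\int e^{-nt^2}\sigma_t\,dt$ act on $A$, on each $\Gamma_c(U;\BB)$ and on each fibre. They converge strongly to the identity, their ranges consist of entire elements, and $\sigma_\zeta R_n$ is bounded for each $\zeta\in\C$.

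\subsection{KMS weights}
Let $C$ be a $C^*$-algebra with a flow $\sigma$. A \emph{KMS weight} on $C$ is a nonzero, densely defined, lower semicontinuous, $\sigma$-invariant weight $\varphi$ such that
\begin{equation}\label{eq:kms}
\varphi(a^*a)=\varphi\big(\sigma_{i/2}(a)\sigma_{i/2}(a)^*\big)
\end{equation}
for all $a$ in the domain of $\sigma_{i/2}$. With our choice of $\sigma$, these are the \emph{KMS$_\beta$ weights} for $\alpha$, and those of norm one are the KMS$_\beta$ states. As in \cite{AS}, we do not require $\alpha$-invariance at $\beta=0$, where we obtain all nonzero densely defined lower semicontinuous traces. We write $\nn_\varphi=\{a:\varphi(a^*a)<\infty\}$, and abbreviate ``normal, semifinite and faithful'' to \emph{nsf}.

We use the following standard results.
\begin{itemize}
\item[(W1)] Let $\varphi$ be a KMS weight, and let $z_\varphi\in C^{**}$ be the central support of its GNS representation. Then $z_\varphi C^{**}$ carries an nsf weight $\tilde\varphi$ with modular group $\sigma$ such that $\tilde\varphi(z_\varphi a)=\varphi(a)$ for $a\in C_+$ (\cite[Section~2.2]{KV}, \cite[Theorem~2.3]{Chr}).
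\item[(W2)] Two nsf weights with the same modular group are equal if they are finite and agree on an invariant weakly dense $*$-subalgebra \cite[Proposition~5.9]{PT}.
\item[(W3)] Let $\Phi$ be an nsf weight whose restriction to a von Neumann subalgebra is semifinite. There is a $\Phi$-preserving normal conditional expectation onto the subalgebra if and only if the subalgebra is invariant under the modular group. The expectation is then unique, and the modular group of $\Phi$ restricts to that of the restricted weight \cite[Theorem~IX.4.2]{Ta}.
\end{itemize}

\begin{lemma}\label{lem:recognise}
Let $\pi:C\to M$ be a homomorphism with weakly dense range in a nonzero von Neumann algebra. Let $\Phi$ be an nsf weight on $M$ with $\sigma^\Phi_t\circ\pi=\pi\circ\sigma_t$, and suppose that $\varphi=\Phi\circ\pi$ is densely defined. Then $\varphi$ is a KMS weight, and the normal extension of $\pi$ has kernel $(1-z_\varphi)C^{**}$ and carries $\tilde\varphi$ to $\Phi$.
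\end{lemma}
\begin{proof}
The weight $\varphi$ inherits invariance, lower semicontinuity and \eqref{eq:kms} from $\Phi$. Its GNS space is the closure of the image of $\pi(\nn_\varphi)$ in $L^2(M,\Phi)$, which is $M$-invariant. A central projection that annihilates this space annihilates $\pi(\nn_\varphi)$, and so is zero. This identifies the kernel. The last assertion follows from (W2).
\end{proof}

The next lemma rests on the familiar passage from KMS weights to traces on a crossed product (see \cite{Th}). It may be known, but we include a proof.

\begin{lemma}\label{lem:restrict}
A KMS weight $\varphi$ on $C$ is densely defined on every $\sigma$-invariant $C^*$-subalgebra $C_1$ of $C$.
\end{lemma}
\begin{proof}
Let $M=z_\varphi C^{**}$. Since the quotient map $C_1\to z_\varphi C_1$ is open, it suffices to show that $\nn_{\tilde\varphi}\cap z_\varphi C_1$ is dense in $z_\varphi C_1$. So we may assume that $C\subseteq M$.

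Let $e^{itk}$ be the canonical unitaries in $M\rtimes_\sigma\R$, and let $T$ be the operator-valued weight onto $M$ obtained by integrating the dual action. There is an nsf trace $\Tr$ on $M\rtimes_\sigma\R$ with $\tilde\varphi\circ T=\Tr(e^k\,\cdot)$; see \cite[Sections X.1 and XII.1]{Ta}. For real $g\in C_c^\infty(\R)$, write $g(t)=\int\hat g(u)e^{itu}\,du$ and $g_\pm(t)=e^{\pm t/2}g(t)$. The map $S_g(y)=T(g(k)yg(k))$ is normal and positive with norm $\|g\|_2^2$, and Fourier inversion gives
\begin{equation}\label{eq:Sg}
S_g(ae^{itk})=2\pi\int\hat g(u)\hat g(-u-t)\sigma_u(a)\,du\qquad(a\in C).
\end{equation}
Let $D\supseteq D_1$ be the $C^*$-algebras densely spanned by the products $af(k)$, where $f\in C_c^\infty(\R)$ and $a\in C$ or $a\in C_1$ respectively. By \eqref{eq:Sg}, we have $S_g(D_1)\subseteq C_1$. For $a\in\nn_\varphi$, the same formula gives
\[
\Tr\big(g(k)a^*ag(k)\big)=\tilde\varphi\big(S_{g_-}(a^*a)\big)\le\|g_-\|_2^2\,\varphi(a^*a)<\infty .
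\]
So $\Tr$ is densely defined on $D$, and hence finite on the Pedersen ideal of $D$.

Now take $a\in(C_1)_+$, a real $g$ with $\|g\|_2=1$, and a real $f\in C_c^\infty(\R)$ equal to $1$ on $\supp g$. Put $y=f(k)af(k)\in D_1$ and $y_\varepsilon=(y-\varepsilon)_+$. Then $S_g(y_\varepsilon)\in(C_1)_+$ lies within $\varepsilon$ of $S_g(y)=S_g(a)$, and
\[
\varphi(S_g(y_\varepsilon))=\Tr\big(g_+(k)y_\varepsilon g_+(k)\big)\le\|g_+\|_\infty^2\Tr(y_\varepsilon)<\infty.
\]
Finally, replace $g$ by $n^{-1/2}g(\cdot/n)$. Then $S_g(a)=2\pi\int|\hat g(u)|^2\sigma_u(a)\,du$ tends to $a$ as $n\to\infty$.
\end{proof}

\section{KMS weights on the $C^*$-algebras of Fell bundles}\label{sec:main}

\begin{definition}
A weight $\rho$ on $A_X$ is \emph{conformal} if it is nonzero, densely defined, lower semicontinuous and $\sigma$-invariant, and satisfies \eqref{eq:kms} for every $U$ and every $a\in A_U$ in the domain of $\sigma_{i/2}$.
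\end{definition}

The restriction of a KMS$_\beta$ weight of $A$ to $A_X$ is conformal. Indeed, it is densely defined by Lemma~\ref{lem:restrict}, and it is nonzero because $A_X$ contains an approximate identity and $\tilde\varphi$ is faithful.

\subsection{The twisted groups of a conformal weight}
Fix a conformal weight $\rho$. It is a KMS weight on $A_X$. Put $z=z_\rho\in A_X^{**}\subseteq A^{**}$ and $N=zA_X^{**}$, and let $Z$ be the centre of $N$. Let $N_U$ be the weak closure of $zA_U$ in $A^{**}$.

\begin{lemma}\label{lem:linking}
The projection $z$ is central in $A^{**}$. For each $U$, the formula $\tilde\rho_2(w)=\tilde\rho(w_{11})+\tilde\rho(w_{22})$ defines an nsf weight with modular group $\sigma$ on the von Neumann algebra
\[
W_U:=\begin{pmatrix}N&N_U\\N_U^*&N\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Consider the linking algebra $D=\left(\begin{smallmatrix}A_X&A_U\\A_U^*&A_X\end{smallmatrix}\right)$ and the weight $\rho_2(a)=\rho(a_{11})+\rho(a_{22})$. It is densely defined because $\nn_{\rho_2}\supseteq D\diag(\nn_\rho,\nn_\rho)$. Since $\rho_2(a^*a)=\sum\rho(a_{ij}^*a_{ij})$ and $\rho_2(aa^*)=\sum\rho(a_{ij}a_{ij}^*)$, conformality makes it a KMS weight. Its central support has the form $\diag(z',z'')$. The diagonal matrix units are fixed by $\sigma$, so the weight given by (W1) is the sum of its restrictions to the two diagonal corners, and these are nsf with modular group $\sigma$. By Lemma~\ref{lem:recognise}, $z'=z''=z$ and both restrictions equal $\tilde\rho$. As $\diag(z,z)$ is central in $D^{**}$, the projection $z$ commutes with $A_U$.
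\end{proof}

We put $M=zA^{**}$. Then $N_UN_V\subseteq N_{UV}$, and the $N_U$ span a weakly dense subspace of $M$. Let $d_U$ be the smallest projection with $d_Ub=b$ for all $b\in N_U$. It lies in $Z$, because $N_U$ is a left $N$-module. By polar decomposition in $W_U$, a maximal family of partial isometries $u_i\in N_U$ with orthogonal ranges satisfies
\begin{equation}\label{eq:basis}
\textstyle\sum_iu_iu_i^*=d_U.
\end{equation}
The \emph{inner part} of $N_U$ is $L_U:=N_U\cap N'$.

\begin{lemma}\label{lem:inner}
\textup{(i)} There is a partial isometry $v_U$ such that $L_U=Zv_U$ and $e_U:=v_U^*v_U=v_Uv_U^*\in Z$. The projection $e_U$ commutes with $N_U$.

\textup{(ii)} For $y\in N'\cap M$ there is a unique $\theta_U(y)\in Md_U$ such that $\theta_U(y)b=by$ for all $b\in N_U$. The map $\theta_U$ is a $*$-endomorphism of $N'\cap M$, and
\[
\theta_{U^{-1}}\theta_U(y)=d_{U^{-1}}y,\qquad\theta_U(Z)\subseteq Z,\qquad\theta_U(L_V)\subseteq L_{UVU^{-1}}.
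\]
\end{lemma}
\begin{proof}
(i) The partial isometry $v$ in the polar decomposition of an element of $L_U$ lies in $L_U$. Both $v^*v$ and $vv^*$ lie in $Z$, so they commute with $v$, and this forces them to be equal. Let $v_U$ be the sum of a maximal family of such partial isometries with orthogonal supports. Then $(1-e_U)L_U=0$, so each $\ell\in L_U$ equals $(\ell v_U^*)v_U\in Zv_U$. If $b\in N_U$, then $v_U^*b$ and $bv_U^*$ lie in $N$ and so commute with $e_U$. Hence $e_Ub(1-e_U)=0=(1-e_U)be_U$.

(ii) Put $\theta_U(y)=\sum_iu_iyu_i^*$, with $u_i$ as in \eqref{eq:basis}. Since $u_i^*b\in N$, we have $\theta_U(y)b=by$. By \eqref{eq:basis}, an element of $Md_U$ is determined by its products with $N_U$. This gives uniqueness, and shows that $\theta_U$ is multiplicative and that $\theta_U(y)$ commutes with $N$. The formula shows that $\theta_U$ preserves adjoints and gives the two inclusions. Finally, $\theta_{U^{-1}}\theta_U(y)b^*=b^*\theta_U(y)=yb^*$.
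\end{proof}

The spectrum $\widehat Z$ of $Z$ is extremally disconnected. Let $\Omega$ be the set of $\omega\in\widehat Z$ that do not vanish on the image of $C_0(X)$, and let $p:\Omega\to X$ be the induced map. For open $W\subseteq X$, let $1_W\in Z$ be the support projection of the image of $C_0(W)$. It is the characteristic function of the closure of $p^{-1}(W)$. In particular $\Omega$ is open and dense. We have $e_U\le d_{U^{-1}}\le1_{s(U)}$, and if $V\subseteq U$, then
\begin{equation}\label{eq:restrict}
\begin{gathered}
N_V=N_U1_{s(V)},\qquad L_V=L_U1_{s(V)},\qquad e_V=e_U1_{s(V)},\\
d_{V^{-1}}=d_{U^{-1}}1_{s(V)},\qquad\theta_V(y)=\theta_U(y1_{s(V)}).
\end{gathered}
\end{equation}

Take $\omega\in\Omega$ and $\gamma\in\GG_{p(\omega)}$, and choose $U\ni\gamma$. By \eqref{eq:restrict}, the following definitions do not depend on $U$. Put
\[
L(\gamma,\omega):=L_U/(L_U\ker\omega),\qquad H_\omega:=\{\gamma\in\GG_{p(\omega)}:L(\gamma,\omega)\ne0\},
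\]
and write $\ell(\omega)$ for the class of $\ell\in L_U$. The space $L(\gamma,\omega)$ has dimension $\omega(e_U)\in\{0,1\}$. If $r(\gamma)\ne s(\gamma)$, we can choose $U$ with $r(U)\cap s(U)=\emptyset$, and then $v_U=1_{r(U)}v_U1_{s(U)}=0$. Since $L_UL_V\subseteq L_{UV}$ and $L_U^*=L_{U^{-1}}$, it follows that $H_\omega$ is a subgroup of the isotropy group at $p(\omega)$, and that the lines $L(\gamma,\omega)$ form a Fell line bundle over it. Its full $C^*$-algebra $C^*(H_\omega;L)$ is a twisted group algebra.

If $\omega(d_{U^{-1}})=1$, we define $\gamma\omega:=\omega\circ\theta_{U^{-1}}|_Z$. Then $\gamma\omega\in\Omega$ and $p(\gamma\omega)=r(\gamma)$. By Lemma~\ref{lem:inner}, $H_{\gamma\omega}=\gamma H_\omega\gamma^{-1}$, and $\ell(\omega)\mapsto\theta_U(\ell)(\gamma\omega)$ defines an isomorphism
\[
\theta_\gamma:C^*(H_\omega;L)\to C^*(H_{\gamma\omega};L).
\]
If $\gamma\in H_\omega$, then $\theta_U(y)e_U=v_Uyv_U^*$ shows that $\gamma\omega=\omega$ and that $\theta_\gamma$ is conjugation by $v_U(\omega)$.

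\begin{definition}
An \emph{invariant continuous field} over $\rho$ is a family $\tau=\{\tau_\omega\}_{\omega\in\Omega}$ of states $\tau_\omega$ on $C^*(H_\omega;L)$ such that
\begin{itemize}
\item[(I)] $\omega\mapsto\tau_\omega(\ell(\omega))$ is continuous on $p^{-1}(s(U))$ for all $U$ and $\ell\in L_U$; and
\item[(II)] $\tau_{\gamma\omega}\circ\theta_\gamma=\tau_\omega$ whenever $\gamma\omega$ is defined.
\end{itemize}
\end{definition}

Taking $\gamma\in H_\omega$ in (II) shows that every $\tau_\omega$ is a trace. The function in (I) is bounded by $\|\ell\|$. Because $\widehat Z$ is extremally disconnected, it extends uniquely to an element $\tau^U(\ell)$ of $Z1_{s(U)}$.

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $\BB$ be a Fell bundle over an \'etale groupoid $\GG$, let $\alpha$ be a dynamics on $\BB$, and let $\beta\in\R$. For each conformal weight $\rho$ and each invariant continuous field $\tau$ over $\rho$, there is a unique positive contraction $E_\tau:C^*(\GG;\BB)\to N$ such that
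\begin{equation}\label{eq:E}
E_\tau(b)=bv_U^*\,\tau^U(v_U)\qquad\text{for all $U$ and $b\in A_U$}.
\end{equation}
The map $(\rho,\tau)\mapsto\tilde\rho\circ E_\tau$ is a bijection from the set of these pairs onto the set of all KMS$_\beta$ weights of $(C^*(\GG;\BB),\alpha)$. The weight $\tilde\rho\circ E_\tau$ extends $\rho$, depends affinely on $\tau$, and is a state exactly when $\rho$ is.
\end{thm}

We first translate the KMS condition into a condition that does not mention the dynamics. Call a normal conditional expectation $E:M\to N$ \emph{equivariant} if
\[
E(byc^*)=bE(y)c^*\qquad\text{for all $U$, all $b,c\in N_U$ and all $y\in M$}.
\]

\begin{lemma}\label{lem:P}
Let $E$ be an equivariant expectation, and fix $U$. There is a linear map $P:M\to N_U$ with $b^*P(y)=E(b^*y)$ for $b\in N_U$ and $y\in M$. It is an $N$-bimodule map, and
\[
\E(y):=\begin{pmatrix}E(y_{11})&P(y_{12})\\P(y_{21}^*)^*&E(y_{22})\end{pmatrix}
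\]
defines a normal conditional expectation of $M_2(M)$ onto $W_U$.
\end{lemma}
\begin{proof}
With $u_i$ as in \eqref{eq:basis}, put $P(y)=\sum_iu_iE(u_i^*y)$. The terms have orthogonal ranges and $\sum_iE(y^*u_i)E(u_i^*y)\le E(y^*y)$, so the sum converges strongly. Normality of $E$ gives $b^*P(y)=E(b^*d_Uy)=E(b^*y)$. This identity determines $P(y)$. Multiplying on the left by $c^*$ for $c\in N_U$, we deduce that $P$ is an $N$-bimodule map that fixes $N_U$, and that
\[
P(by)=bE(y),\qquad P(yb)=E(y)b\qquad(b\in N_U).
\]
The second equation uses equivariance. Also $P(y)b^*=E(yb^*)$, because both sides lie in $Nd_U$ and $P(y)b^*c=P(yb^*c)=E(yb^*)c$ for $c\in N_U$. These identities say that the $*$-preserving projection $\E$ is a $W_U$-bimodule map.

The map $\Delta(y)=\diag(E(y_{11}),E(y_{22}))$ is normal and positive, is faithful on $W_U$, and satisfies $\Delta\circ\E=\Delta$. Let $y\ge0$, and let $w$ be the square root of the negative part of $\E(y)$. Then $0\le\Delta(wyw)=\Delta(w\E(y)w)=-\Delta(w^4)$, so $w=0$ and $\E$ is positive. If $y_j$ increases to $y$, then $\Delta(\E(y)-\sup_j\E(y_j))=0$, so $\E$ is normal.
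\end{proof}

\begin{prop}\label{prop:exp}
Let $\rho$ be a conformal weight. The formula $\varphi(a)=\tilde\rho(E(za))$ gives a bijection from the equivariant expectations $E:M\to N$ onto the KMS$_\beta$ weights $\varphi$ of $A$ that extend $\rho$. The support of $E$ is $z_\varphi$.
\end{prop}
\begin{proof}
Let $E$ be equivariant, with support $q$. If $E(y^*y)=0$, then $E(b^*y^*yb)=b^*E(y^*y)b=0$ for all $U$ and $b\in N_U$. So the left ideal $M(1-q)$ is two-sided, and $q$ is central. We have $E(qy)=E(y)$ and $P(qy)=P(y)$. Thus multiplication by $q$ is injective on $N$ and on $W_U$, and we may regard $E$ and $\E$ as faithful expectations of $qM$ and $M_2(qM)$ onto $qN$ and $qW_U$.

The weight $\Phi=\tilde\rho\circ E$ on $qM$ is nsf. The weight $y\mapsto\Phi(y_{11})+\Phi(y_{22})$ on $M_2(qM)$ equals $\tilde\rho_2\circ\E$, and its modular group is $\sigma^\Phi$ applied entrywise. By (W3) and Lemma~\ref{lem:linking}, we have $\sigma_t^\Phi(qb)=q\sigma_t(b)$ for $b\in A_U$, and hence for all $b\in A$. The weight $\varphi$ is densely defined because $\nn_\varphi\supseteq A\nn_\rho$. So Lemma~\ref{lem:recognise} shows that $\varphi$ is a KMS$_\beta$ weight with $z_\varphi=q$ and $\tilde\varphi=\Phi$. By the uniqueness in (W3), $\varphi$ determines $E$.

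Conversely, let $\varphi$ be a KMS$_\beta$ weight extending $\rho$, and put $q=z_\varphi$. The subalgebra $qA_X^{**}$ is $\sigma$-invariant, and $\tilde\varphi$ is semifinite on it. By (W3) and Lemma~\ref{lem:recognise}, we have $q\le z$, and $n\mapsto qn$ is an isomorphism of $N$ onto $qA_X^{**}$ that carries $\tilde\rho$ to $\tilde\varphi$. So (W3) gives a normal expectation $E:M\to N$ with $\tilde\varphi(qy)=\tilde\rho(E(y))$ for $y\ge0$.

To see that $E$ is equivariant, apply (W3) to $qW_U\subseteq M_2(qM)$ and the weight $y\mapsto\tilde\varphi(y_{11})+\tilde\varphi(y_{22})$. By uniqueness, the resulting expectation restricts to $qE$ on each diagonal corner. Applying it to
\[
q\begin{pmatrix}0&b\\0&0\end{pmatrix}\begin{pmatrix}0&0\\0&y\end{pmatrix}\begin{pmatrix}0&0\\c^*&0\end{pmatrix}
\]
gives $E(byc^*)=bE(y)c^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho$. By Proposition~\ref{prop:exp}, it suffices to show that \eqref{eq:E} sets up a bijection between invariant continuous fields and equivariant expectations. The last sentence of the theorem then follows from \eqref{eq:E} and the fact that $A_X$ contains an approximate identity for $A$.

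\emph{Step 1: the field of an expectation.} Let $E$ be equivariant. For $\ell\in L_U$ the element $E(\ell)$ commutes with $N$, so lies in $Z$. Hence $\tau_\omega(\ell(\omega)):=\omega(E(\ell))$ defines a unital positive functional on the algebraic twisted group algebra of $H_\omega$, and so a state of $C^*(H_\omega;L)$. Condition (I) holds with $\tau^U=E|_{L_U}$. Condition (II) follows from
\[
E(\theta_U(\ell))=\sum_iE(u_i\ell u_i^*)=\sum_iu_iE(\ell)u_i^*=\theta_U(E(\ell)).
\]
The element $P(1)$ of Lemma~\ref{lem:P} lies in $L_U$, and $E(b)=P(1)^*b$ for $b\in N_U$. Therefore
\[
E(b)=E(e_Ub)=E(bv_U^*v_U)=bv_U^*\tau^U(v_U).
\]
So $E$ is recovered from $\tau$ by \eqref{eq:E}.

\emph{Step 2: the maps $E_U$.} Now let $\tau$ be any invariant continuous field. The maps $\tau^U$ are $Z$-linear and contractive, $\tau^X$ is the identity, and $\tau^V=\tau^U$ on $L_V$ when $V\subseteq U$. We claim that
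\begin{gather}
\big(\tau^{U_i^{-1}U_j}(\ell_i^*\ell_j)\big)_{i,j}\ge0\qquad\text{for all finite families }\ell_i\in L_{U_i},\label{eq:T2}\\
\tau^{UVU^{-1}}(\theta_U(\ell))=\theta_U(\tau^V(\ell))\qquad\text{for }\ell\in L_V.\label{eq:T3}
\end{gather}
It is enough to check these on dense subsets of $\widehat Z$. For \eqref{eq:T2}, take $\omega\in\Omega$ such that for each $i$ either $\omega(e_{U_i})=0$ or $p(\omega)\in s(U_i)$. Indices of the first kind give zero rows and columns, and the remaining matrix is $(\tau_\omega(\ell_i(\omega)^*\ell_j(\omega)))$, which is positive. Both sides of \eqref{eq:T3} are supported on $\theta_U(e_V)$. The points $\gamma\omega$ with $\gamma\in U$, $p(\omega)=s(\gamma)\in s(V)$ and $\omega(d_{U^{-1}}e_V)=1$ are dense in this clopen set, and at these points \eqref{eq:T3} is (II).

Define $E_U:N_U\to N$ by $E_U(b)=bv_U^*\tau^U(v_U)$. This is a normal contractive $N$-bimodule map, and it is characterised by
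\[
E_U(n\ell)=n\tau^U(\ell)\quad(n\in N,\ \ell\in L_U),\qquad E_U=0\text{ on }(1-e_U)N_U.
\]
By \eqref{eq:restrict}, $E_V=E_U$ on $N_V$ when $V\subseteq U$.

\emph{Step 3: positivity.} Let $b_i\in N_{U_i}$ for $1\le i\le m$, and put $V_{ij}=U_i^{-1}U_j$. We show that
\begin{equation}\label{eq:pos}
\textstyle\sum_{i,j}E_{V_{ij}}(b_i^*b_j)\ge0.
\end{equation}
Let $e$ be an atom of the finite Boolean algebra generated by the $e_{V_{ij}}$. It suffices to prove \eqref{eq:pos} after multiplying by $e$, so we may assume that $b_i=b_ie$. Write $i\sim j$ if $e\le e_{V_{ij}}$. Since $e_{V_{ii}}=1_{s(U_i)}$, we have $b_i=0$ unless $i\sim i$, and we discard such indices. The inclusions $L_{V_{ij}}^*\subseteq L_{V_{ji}}$ and $L_{V_{ij}}L_{V_{jk}}\subseteq L_{V_{ik}}$ show that $\sim$ is an equivalence relation. The terms with $i\not\sim j$ vanish, so we may assume that there is one class.

Put $w_i=ev_{V_{1i}}$ and $y_i=b_iw_i^*\in N_{U_1}$. Then $b_i=y_iw_i$ and $y_i^*y_j\in N$, so $b_i^*b_j=y_i^*y_j\,w_i^*w_j$. By \eqref{eq:T2}, there are $c_{ki}\in Z$ with $\tau^{V_{ij}}(w_i^*w_j)=\sum_kc_{ki}^*c_{kj}$. Hence the sum in \eqref{eq:pos} equals
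\[
\sum_{i,j}y_i^*y_j\,\tau^{V_{ij}}(w_i^*w_j)=\sum_k\Big(\sum_iy_ic_{ki}\Big)^*\Big(\sum_jy_jc_{kj}\Big)\ge0.
\]

\emph{Step 4: patching.} Suppose that $f_i\in\Gamma_c(U_i;\BB)$ and $\sum_{i=1}^mf_i=0$, and put $y=\sum_iE_{U_i}(zf_i)$. Given $x$ and $\varepsilon$, take $h$ as in Lemma~\ref{lem:local}. Then $yh=\sum_\gamma E_{V_\gamma}(zf_\gamma)$ has norm at most $m\varepsilon$. So $X$ is covered by open sets $W$ with $\|y1_W\|\le m\varepsilon$. The central projections $1_W$ have supremum $1$, so $\|y\|\le m\varepsilon$. Thus $y=0$, and the $E_U$ define a linear map on $\PCG$.

By \eqref{eq:pos} and Lemma~\ref{lem:extend}, this map extends to a positive contraction $E_\tau:A\to N$. Its normal extension to $A^{**}$ is $a\mapsto za$ on $A_X^{**}$, so it vanishes on $(1-z)A^{**}$. It restricts to a normal conditional expectation $E:M\to N$ that agrees with $E_U$ on each $N_U$. In particular $E=\tau^U$ on $L_U$.

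\emph{Step 5: equivariance.} It suffices to take $b,c\in N_U$ and $y\in N_V$, and to treat separately the cases $y=nv_V$ with $n\in N$, and $e_Vy=0$. Put $V'=UVU^{-1}$. In the first case, \eqref{eq:T3} gives
\[
E(bnv_Vc^*)=E\big(bnc^*\theta_U(v_V)\big)=bnc^*\theta_U(\tau^V(v_V))=bn\tau^V(v_V)c^*=bE(y)c^*.
\]
In the second case $E(y)=0$. Since $\theta_{U^{-1}}(v_{V'})\in L_V$, we have $\theta_{U^{-1}}(e_{V'})\le e_V$. Hence $e_{V'}byc^*=b\theta_{U^{-1}}(e_{V'})yc^*=0$, and so $E(byc^*)=0$ too.

Thus $E$ is an equivariant expectation, and the field that Step~1 associates with it is $\tau$.
\end{proof}

Call $\rho$ \emph{ergodic} if the only projections in $Z$ that commute with every $N_U$ are $0$ and $1$.

\begin{cor}\label{cor:main}
In the setting of Theorem~\ref{thm:main}:
\begin{itemize}
\item[(i)] Every conformal weight extends to a KMS$_\beta$ weight. The extension is unique if $H_\omega$ is trivial for a dense set of $\omega$.
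\item[(ii)] If $\alpha$ is induced by a cocycle $c$, then $\beta c=0$ on every $H_\omega$. So if $\beta\ne0$ and $c$ is injective on each isotropy group, restriction is a bijection from the KMS$_\beta$ weights onto the conformal weights.
\item[(iii)] The weight $\tilde\rho\circ E_\tau$ generates a factor if and only if $\rho$ is ergodic and $\tau$ is an extreme invariant continuous field.
\end{itemize}
\end{cor}
\begin{proof}
(i) For $\ell\in L_U$ we have $\ell1_{U\cap X}\in Z$. Put $\tau_\omega(\ell(\omega))=\omega(\ell1_{U\cap X})$. This is continuous in $\omega$. Off the nowhere dense boundary of $p^{-1}(U\cap X)$, it is the value at $\ell(\omega)$ of the canonical trace of $C^*(H_\omega;L)$. Positivity and (II) hold for the canonical traces, and each instance of them involves finitely many bisections. So they hold for $\tau$ by continuity. The second statement follows from (I).

(ii) Take an equivariant expectation $E$, with support $q$. The unitary $u=v_U+1-e_U$ satisfies $E(uyu^*)=E(y)$, so $qu$ lies in the centraliser of $\tilde\rho\circ E$. Since $q$ acts injectively on $N_U$, we get $\sigma_t(v_U)=v_U$. On the other hand, $\sigma_t(v_U)h=v_Uhe^{-i\beta t\,c\circ(s|_U)^{-1}}$ for $h\in C_c(s(U))$. Evaluating at $\omega$ gives $\beta c(\gamma)=0$ for $\gamma\in U\cap H_\omega$.

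(iii) Let $E$ and $q$ correspond to $\tau$, so that $qM$ is the algebra generated by the weight. Suppose that it is a factor. A projection of $Z$ that commutes with every $N_U$ is central in $M$, and $q$ acts injectively on $N$, so $\rho$ is ergodic. If $E$ is the midpoint of equivariant expectations $E'$ and $E''$, then $E'$ also has support $q$. The weights $\tilde\rho\circ E'$ and $\tilde\rho\circ E$ on the factor $qM$ have the same modular group and agree on $qN$, so they are equal. Hence $E'=E$.

Conversely, suppose that $\rho$ is ergodic and that $q_1\ne0,q$ is a central projection of $qM$. For $b,c\in N_U$ we have $bE(q_1)c^*=E(q_1bc^*)=E(q_1)bc^*$. So $E(q_1)\in Z$ commutes with every $N_U$, and is a scalar $t\in(0,1)$. Then $E$ is a convex combination of the distinct equivariant expectations $t^{-1}E(q_1\,\cdot)$ and $(1-t)^{-1}E((q-q_1)\,\cdot)$.
\end{proof}

\section{KMS weights and measurable fields of states}\label{sec:fields}

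In this section $\GG$ is covered by a sequence of bisections $U_n$. Radon measures are complete, locally determined and inner regular for compact sets. So a subset of an open set $W$ is null if it is null near each point of $W$.

A KMS$_\beta$ weight $\varphi$ is \emph{locally finite} if $\tilde\varphi(z_\varphi h)<\infty$ for all $h\in C_c(X)_+$. Every KMS state is locally finite. By Lemma~\ref{lem:restrict}, so is every KMS weight when $C_0(X)\subseteq A_X$, as happens for line bundles and in \cite{AS}.

Let $\mu$ be a Radon measure on $X$. A \emph{$\mu$-measurable field of states} is a family $\Psi=\{\psi_x\}$ of states of $A(x)$, defined for almost every $x$, such that $x\mapsto\psi_x(a)$ is measurable for all $a\in A$ and $\|\int_K\psi_x\,d\mu(x)\|=\mu(K)$ for all compact $K$. Here we use Lemma~\ref{lem:induce}, and we put $\psi_x=0$ where it is undefined. We write $[\Psi]_\mu=[\Psi']_\mu$ if, for each $a\in A$, we have $\psi_x(a)=\psi'_x(a)$ almost everywhere.

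On each bisection, $\mu$ lifts through $r$ and $s$ to measures $\mu_r$ and $\mu_s$. Using the countable cover, choose $\delta:\GG\to[0,1]$ such that
\[
d\mu_r=\delta\,d(\mu_r+\mu_s)
\]
on every bisection. Null sets in $\GG$ refer to $\mu_r+\mu_s$. If $Y\subseteq X$ is null, then $\delta=0$ almost everywhere on $r^{-1}(Y)$, and $\delta=1$ almost everywhere on $s^{-1}(Y)$.

A \emph{lifting} of $\mu$ is a family $\{\chi_x\}_{x\in X}$ of characters of $L^\infty(\mu)$ such that, for each $k\in L^\infty(\mu)$, we have $\chi_x(k)=k(x)$ almost everywhere. It is \emph{strong} if $\chi_x(h)=h(x)$ for all $h\in C_c(X)$ and $x\in\supp\mu$. We say that $X$ has the \emph{strong lifting property} if every nonzero Radon measure on $X$ has a strong lifting. Second-countable spaces have this property \cite{IT}.

\begin{thm}\label{thm:fields}
Let $\BB$ be a Fell bundle over an \'etale groupoid covered by a sequence of bisections $U_n$, let $\alpha$ be a dynamics on $\BB$, and let $\beta\in\R$. Suppose that at least one of the following holds:
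\begin{itemize}
\item[(a)] for each $n$ there is a sequence of bounded continuous sections over $U_n$ whose values span a dense subspace of $B(\gamma)$ for every $\gamma\in U_n$;
\item[(b)] $X$ is $\sigma$-compact and has the strong lifting property.
\end{itemize}
Consider the pairs $(\mu,[\Psi]_\mu)$, where $\mu$ is a nonzero Radon measure on $X$ and $\Psi$ is a $\mu$-measurable field of states such that, for almost every $\gamma\in\GG$,
\begin{equation}\label{eq:K}
\delta(\gamma)\,\psi_{r(\gamma)}(\xi\eta)=(1-\delta(\gamma))\,\psi_{s(\gamma)}\big(\eta\,\sigma_{-i}(\xi)\big)
\end{equation}
for all entire $\xi\in B(\gamma)$, all $\gamma'\in\GG^{s(\gamma)}_{r(\gamma)}$ and all $\eta\in B(\gamma')$. The formula
\begin{equation}\label{eq:phi}
\varphi(a)=\int_X\psi_x(a)\,d\mu(x)
\end{equation}
is a bijection from these pairs onto the locally finite KMS$_\beta$ weights of $A$. The states correspond to probability measures. Almost every $\psi_x$ is a KMS$_\beta$ state of $A(x)$.
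\end{thm}

\begin{remark}
Under (a), equivalence of fields is equality almost everywhere. The norm condition on a field is then automatic, because for compact $K$ a separable subalgebra of $A_X$ maps onto $B(x)$ for every $x\in K$.

Suppose that $\alpha$ comes from a cocycle $c$ and that each $B(\gamma)$ is generated by a unitary element $1_\gamma$. Taking $\xi=1_\gamma$ and $\eta=1_\gamma^*$ in \eqref{eq:K} gives $\delta=(1-\delta)e^{-\beta c}$. That is, $\mu$ is quasi-invariant with Radon--Nikodym cocycle $e^{-\beta c}$. Then \eqref{eq:K} becomes $\psi_{r(\gamma)}(\xi\eta)=\psi_{s(\gamma)}(\eta\xi)$, which says that the $\psi_x$ are traces and are invariant under conjugation by the $1_\gamma$. We recover \cite[Theorem~3.4]{AS} and, up to the convention at $\beta=0$, \cite[Theorem~3.15]{N2}.

For general fibres the condition cannot be split in this way. The gauge action grades the Cuntz algebra $\mathcal O_n$ by a saturated bundle over $\Z$. It has a KMS state at $\beta=\log n$, although $X$ is a point and the Radon--Nikodym cocycle is $1$. If $B(\gamma)=0$ off the unit space, then $\mu$ need not even be quasi-invariant.
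\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
\emph{Step 1: every pair gives a KMS weight.} On the isotropy $\mu_r=\mu_s$, so $\delta=1/2$ almost everywhere there. By the countable cover, for almost every $x$ the identity \eqref{eq:K} holds with $\delta(\gamma)=1/2$ for all $\gamma\in\Gx$. So almost every $\psi_x$ is a KMS$_\beta$ state, and is therefore $\sigma$-invariant \cite[Proposition~5.3.3]{BR}.

For $h\in C_c(X)$ with $0\le h\le1$, the functional $\varphi(h\cdot h)=\int h(x)^2\psi_x\,d\mu(x)$ has norm $\int h^2\,d\mu$, and $\varphi$ is the supremum of these functionals. So $\varphi$ is a nonzero, densely defined, lower semicontinuous, $\sigma$-invariant weight, and it determines $\mu$ and $[\Psi]_\mu$.

Let $f\in\Gamma_c(U;\BB)$ be entire and let $g\in\PCG$. With sums over $\gamma'\in\GG^{s(\gamma)}_{r(\gamma)}$, condition \eqref{eq:K} gives
\begin{align*}
\varphi(fg)&=\int_U\sum_{\gamma'}\psi_{r(\gamma)}\big(f(\gamma)g(\gamma')\big)\,d\mu_r(\gamma)\\
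&=\int_U\sum_{\gamma'}\psi_{s(\gamma)}\big(g(\gamma')\sigma_{-i}(f(\gamma))\big)\,d\mu_s(\gamma)=\varphi(g\sigma_{-i}(f)).
\end{align*}
Hence any $b$ in the span of such $f$ satisfies $\varphi(\sigma_{i/2}(b)\sigma_{i/2}(b)^*)=\varphi(\sigma_{-i/2}(b^*b))=\varphi(b^*b)$. This span is dense and $\sigma$-invariant, so it is a core for $\sigma_{i/2}$. Taking $b=h'ah$ with $h,h'\in C_c(X)_+$, and using continuity, we obtain
\[
\varphi(ha^*h'^2ah)=\varphi\big(h'\sigma_{i/2}(a)h^2\sigma_{i/2}(a)^*h'\big)
\]
for every $a$ in the domain of $\sigma_{i/2}$. Both sides increase with $h$ and $h'$, and taking the supremum over $h,h'\le1$ gives \eqref{eq:kms}. The weight is locally finite, since $\tilde\varphi(z_\varphi h^2)=\|\varphi(h\cdot h)\|$.

\emph{Step 2: densities.} Now let $\varphi$ be a locally finite KMS$_\beta$ weight. The restriction of $\tilde\varphi$ to $C_c(X)$ is a Radon measure $\mu$. Since $\sigma$ fixes $C_0(X)$, (W3) and Lemma~\ref{lem:recognise} identify the weak closure of $z_\varphi C_0(X)$ with $L^\infty(\mu)$, and give a normal conditional expectation $D:z_\varphi A^{**}\to L^\infty(\mu)$ with $\tilde\varphi=\int D(\cdot)\,d\mu$. We suppress $z_\varphi$ from now on. We claim that for $f\in\PCG$,
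\begin{equation}\label{eq:D1}
|D(f)(x)|\le\|f\|_x\qquad\text{for almost every }x.
\end{equation}
Indeed, let $t$ be rational. By Lemma~\ref{lem:local}, every $x$ with $\|f\|_x<t$ has a neighbourhood on which $|D(f)|=|D(hfh)|\le t$ almost everywhere. So the set where $\|f\|_x<t<|D(f)(x)|$ is null.

Let $f\in\Gamma_c(U;\BB)$ be entire and let $g\in\PCG$. Then $\tilde\varphi(fg)=\tilde\varphi(g\sigma_{-i}(f))$. Replacing $f$ by $fh$, for arbitrary $h\in C_c(s(U))$, shows that
\begin{equation}\label{eq:D2}
\delta(\gamma)\,D(fg)(r(\gamma))=(1-\delta(\gamma))\,D(g\sigma_{-i}(f))(s(\gamma))\qquad\text{for almost every }\gamma\in U.
\end{equation}

It suffices to find positive functionals $\psi_x$ on $A(x)$, of norm at most $1$, that satisfy \eqref{eq:K} and are such that $\psi_x(a)=D(a)(x)$ almost everywhere for each $a\in A$. For $D$ is normal and unital, so on each compact set there are positive contractions $a_j\in A$ with $D(a_j)\to1$ almost everywhere. The $\psi_x$ then form a $\mu$-measurable field of states satisfying \eqref{eq:phi}. Also, it is enough to check \eqref{eq:K} for $\xi=R_n\xi_0$ with $\xi_0$ and $\eta$ in dense sets, because $R_n$ and $\sigma_{-i}R_n$ are bounded and $\sigma_{-i}R_n\xi\to\sigma_{-i}\xi$ for entire $\xi$.

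Let $S$ be the countable inverse semigroup of bisections generated by $X$ and the $U_n$.

\emph{Step 3: the field under \textup{(a)}.} A bounded continuous section $f$ over $U$ defines an element of $z_\varphi A^{**}$, namely the strong limit of $fh$ as $h\in C_c(s(U))$ increases to $1$. This respects products and adjoints. Multiplying by cut-off functions shows that \eqref{eq:D1} holds almost everywhere on $\bigcap_is(V_i)$ when $f$ is a finite sum of bounded sections over bisections $V_i$. In the same way, \eqref{eq:D2} holds for $f=R_nf_0$ and $g$, where $f_0$ and $g$ are bounded sections over $U$ and $V$, for almost every $\gamma\in U$ with $r(\gamma)\in s(V)$.

Choose countable sets $\DD_U$, for $U\in S$, of bounded continuous sections over $U$. We take them to contain the sections in (a), and to be closed under $\Q(i)$-linear combinations, products, adjoints, and the operators $R_n$ and $\sigma_{-i}R_n$. Fix a representative of $D(f)$ for each of these sections. For $x$ outside a single null set, we have
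\[
\Big|\sum_ic_iD(f_i)(x)\Big|\le\Big\|\sum_ic_if_i\Big\|_x\qquad\text{and}\qquad\sum_{i,j}D(f_i^*f_j)(x)\ge0
\]
whenever $c_i\in\Q(i)$, $f_i\in\DD_{V_i}$ and $x\in\bigcap_is(V_i)$. By the first inequality, $f|_x\mapsto D(f)(x)$ extends to a $\|\cdot\|_x$-contractive linear functional $\psi_x$ on $\Gamma_c(\Gx;\BB)$. If each $V_i$ meets $\Gx$, then $(f_i^*f_j)|_x=(f_i|_x)^*(f_j|_x)$, so the second inequality makes $\psi_x$ positive. By Lemma~\ref{lem:extend}, it extends to a positive contraction on $A(x)$.

Let $f\in\Gamma_c(V;\BB)$. Apply \eqref{eq:D1} to $f$, and to $f-g$ for each $g\in\bigcup_n\DD_{U_n}$. For almost every $x$, we find that $D(f)(x)=0$ if $f|_x=0$, and otherwise that $|D(f)(x)-\psi_x(g|_x)|\le\|f-g\|_x$ for a family of $g$ that makes the right side arbitrarily small. So $D(f)(x)=\psi_x(f)$ almost everywhere, and by density the same holds for every $a\in A$. Finally, the countably many instances of \eqref{eq:D2} with $f_0\in\DD_{U_m}$ and $g\in\DD_{U_{m'}}$ give \eqref{eq:K}.

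\emph{Step 4: the field under \textup{(b)}.} Now $\mu$ is $\sigma$-finite, and we take $\delta$ to be Borel. Choose a finite measure equivalent to $\mu$, and let $\mu'$ be a convergent positive combination of its translates under the $T_U$, for $U\in S$. Then $\mu'$ is a finite Radon measure, $\mu\ll\mu'$, and every $T_U$ with $U\in S$ is nonsingular for $\mu'$. So $k\mapsto k\circ T_U$, extended by zero, is an endomorphism of $L^\infty(\mu')$. Let $\{\chi_x\}$ be a strong lifting of $\mu'$. There is an invariant conull set $Y\subseteq\supp\mu'$ such that $\chi_x(1_{\Fix(U)})=1$ whenever $U\in S$ and $x\in Y\cap\Fix(U)$.

We modify the lifting to make it equivariant. Choose a point $x_0$ in each orbit in $Y$. For $x$ in that orbit, choose $U\in S$ with $T_Ux=x_0$, and put
\[
\kappa_x(k)=\chi_{x_0}(k\circ T_{U^{-1}}).
\]
Since $\chi$ is strong, $\kappa_x$ is a character and $\kappa_x(h)=h(x)$ for $h\in C_c(X)$. If also $T_Vx=x_0$, then $k\circ T_{U^{-1}}$ and $k\circ T_{V^{-1}}$ agree on $\Fix(VU^{-1})$, which contains $x_0$. So $\kappa_x$ does not depend on $U$. It follows that
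\begin{equation}\label{eq:equiv}
\kappa_{T_Ux}(k)=\kappa_x(k\circ T_U)\qquad(U\in S,\ x\in Y\cap s(U)).
\end{equation}
For fixed $k$ and $U$, we have $\chi_{T_Ux}(k\circ T_{U^{-1}})=k(x)$ for almost every $x\in s(U)$. As $S$ is countable and $\mu'$ is complete, $\kappa_x(k)=k(x)$ almost everywhere, however the points $x_0$ were chosen.

Let $X_0$ be a Borel set that carries $\mu$ and on which $\mu$ and $\mu'$ are equivalent. Identify $L^\infty(\mu)$ with $1_{X_0}L^\infty(\mu')$, and put $\psi_x(a)=\kappa_x(D(a))$ for $x\in Y$. This is a positive contraction on $A$, and $\psi_x(a)=D(a)(x)$ almost everywhere. Since $\psi_x(hfh)=\psi_x(f)$ when $h(x)=1$, Lemma~\ref{lem:local} gives $|\psi_x(f)|\le\|f\|_x$. So $\psi_x$ descends to $\Gamma_c(\Gx;\BB)$. As in Step~3, it is positive there and extends to $A(x)$.

Put $\delta_U=\delta\circ(s|_U)^{-1}$ for $U\in S$. On the set of $\gamma\in U$ with $r(\gamma)\in X_0$ or $s(\gamma)\in X_0$, the measure $\mu_r+\mu_s$ is equivalent to the lift of $\mu'$. Elsewhere both sides of \eqref{eq:D2} vanish. So \eqref{eq:D2} is the identity
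\[
\delta_U\cdot(D(fg)\circ T_U)=(1-\delta_U)\,D(g\sigma_{-i}(f))
\]
in $1_{s(U)}L^\infty(\mu')$. For almost every $\gamma\in U$ we have $s(\gamma)\in Y$ and $\kappa_{s(\gamma)}(\delta_U)=\delta(\gamma)$, and the exceptional set does not depend on $f$ or $g$. Applying $\kappa_{s(\gamma)}$ and using \eqref{eq:equiv} gives \eqref{eq:K}.
\end{proof}

\section{KMS states in the absence of countability}\label{sec:sharp}

The examples in this section are tracial states, so they are KMS$_\beta$ states of the trivial dynamics for every $\beta$. We first show that the countable cover in Theorem~\ref{thm:fields} and in \cite[Theorem~3.15]{N2} cannot be dispensed with.

\begin{thm}\label{thm:cantor}
There are an action of a discrete group $\Gamma$ on the Cantor set $X$ and a tracial state $\varphi$ of $C^*(X\rtimes\Gamma)=C(X)\rtimes\Gamma$ that is not given by \eqref{eq:phi} for any measure $\mu$ and any $\mu$-measurable field of tracial states.
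\end{thm}
\begin{proof}
Let $X=\{0,1\}^\N$, and let $\mu_0$ and $\mu_1$ be the Bernoulli measures in which the digit $1$ has probability $1/3$ and $2/3$. They are mutually singular. Let $F=\langle a,b:a^2=b^2=(ab)^4=1\rangle$ be the dihedral group of order $8$. The element $c=(ab)^2$ is central, $aba=bc$, and $K=\{1,b,c,bc\}$ has index two. Let $\Gamma=F\times\operatorname{Sym}(\N)$, where $\operatorname{Sym}(\N)$ is the group of all permutations of $\N$. We let $K$ act trivially on $X$, let $a$ change every digit, and let $\operatorname{Sym}(\N)$ permute the coordinates.

Define characters $\chi_0,\chi_1$ of $K$ by $\chi_j(c)=-1$ and $\chi_j(b)=(-1)^j$. Composing the expectation onto $C(X)\rtimes K=C(X\times\widehat K)$ with the measure $\frac12\sum_j\mu_j\times\delta_{\chi_j}$ gives a state $\varphi$ such that
\[
\varphi(fu_g)=\begin{cases}\frac12\sum_{j=0}^1\chi_j(g)\int f\,d\mu_j&\text{if }g\in K,\\0&\text{otherwise.}\end{cases}
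\]
Since $K$ acts trivially, $C(X)$ lies in the centraliser of $\varphi$. The group $K\times\operatorname{Sym}(\N)$ preserves each $\mu_j$ and each $\chi_j$, while $a$ exchanges $\mu_0$ with $\mu_1$ and $\chi_0$ with $\chi_1$. So $\varphi$ is invariant under conjugation by every $u_g$, and is a trace.

Suppose that $\varphi$ is given by $\mu$ and a field $\{\psi_x\}$ of states on the algebras $C^*(\Gamma_x)$ of the stabilisers. Taking $g=1$ gives $\mu=\frac12(\mu_0+\mu_1)$. Taking $g=b$ and $g=bc$, and using singularity, gives
\[
\psi_x(u_b)=-\psi_x(u_{bc})\in\{1,-1\}\qquad\text{for almost every }x.
\]
Almost every $x$ contains each digit infinitely often. For such $x$ there is a permutation $\pi$ that exchanges the positions of the zeros with those of the ones. Then $g=(a,\pi)$ fixes $x$, and $gbg^{-1}=bc$. So $b$ and $bc$ are conjugate in $\Gamma_x$, and for almost every $x$ the state $\psi_x$ is not a trace.
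\end{proof}

The elements $(a,\pi)$ responsible for this each have a null set of fixed points. They therefore lie in none of the groups $H_\omega$ of Theorem~\ref{thm:main}.

\begin{remark}
With larger fibres, $A$ can have a tracial state while no isotropy algebra has one. Let the discrete group $\Gamma=\T^2\rtimes GL_2(\Z)$ act affinely on $X=\T^2$. The $C(X)$-algebra $L^\infty(\T^2)$ defines a Fell bundle over $X\rtimes\Gamma$, with fibres generated by a continuous unitary section, for which $A=L^\infty(\T^2)\rtimes\Gamma$. Haar measure gives a tracial state of $A$. The isotropy algebras are all isomorphic to $A(0)$. A tracial state of $A(0)$ would give a $GL_2(\Z)$-invariant state of $L^\infty(\T^2)$ extending evaluation at $0$ on $C(\T^2)$. But Rosenblatt \cite{Ro} proved that the Haar integral is the only invariant state.
\end{remark}

Finally we show that, for general bundles, the lifting hypothesis in Theorem~\ref{thm:fields} is exactly what is needed.

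\begin{thm}\label{thm:lifting}
For a compact Hausdorff space $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ has the strong lifting property.
\item[(ii)] The conclusion of Theorem~\ref{thm:fields} holds for every Fell bundle, with any dynamics, over every \'etale groupoid that has unit space $X$ and is covered by countably many bisections.
\item[(iii)] For every Fell bundle over the trivial groupoid $X$, every tracial state has the form \eqref{eq:phi}.
\end{itemize}
There are compact spaces for which these conditions fail.
\end{thm}
\begin{proof}
Theorem~\ref{thm:fields} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), and let $\mu$ be a Radon probability measure on $X$. As a $C(X)$-algebra, $L^\infty(\mu)$ is the section algebra of an upper semicontinuous bundle over $X$ \cite[Theorem~C.26]{W}. Apply (iii) to the trace $k\mapsto\int k\,d\mu$. The measure in \eqref{eq:phi} must be $\mu$. We obtain states $\psi_x$ of $L^\infty(\mu)$, for $x$ in a conull set, such that $\psi_x(h)=h(x)$ for $h\in C(X)$ and $\int h(x)\psi_x(k)\,d\mu(x)=\int hk\,d\mu$. So for each $k$ we have $\psi_x(k)=k(x)$ almost everywhere.

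The projections $e$ with $\psi_x(e)=1$ form a proper filter. Choose a character $\chi_x$ that is $1$ on this filter. The filter contains $1_W$ for every open $W\ni x$, so $\chi_x(h)=h(x)$ for $h\in C(X)$. If $k$ is a projection, then considering $k$ and $1-k$ shows that $\chi_x(k)=k(x)$ almost everywhere. By uniform approximation, this holds for all $k$. On the remaining null set choose any characters, taking $\chi_x$ to extend evaluation at $x$ when $x\in\supp\mu$. Then $\{\chi_x\}$ is a strong lifting.

The last statement follows from Losert's construction \cite{Lo} of a Radon measure on a compact space that has no strong lifting.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Z. Afsar and A. Sims, KMS states on the $C^*$-algebras of Fell bundles over groupoids, arXiv:1708.00629.

\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator algebras and quantum statistical mechanics II}, second ed., Springer, Berlin, 1997.

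\bibitem{Chr} J. Christensen, The structure of KMS weights on \'etale groupoid $C^*$-algebras, arXiv:2005.01792.

\bibitem{CT} J. Christensen and K. Thomsen, KMS states on crossed products by abelian groups, arXiv:2006.14443.

\bibitem{HH} R.D. Holkar and M.A. Hossain, KMS states on the $C^*$-algebras of Fell bundles over \'etale groupoids, arXiv:2309.10354.

\bibitem{HH2} R.D. Holkar and M.A. Hossain, $C^*$-algebras of Fell bundles over \'etale groupoids, arXiv:2309.14018.

\bibitem{IT} A. Ionescu Tulcea and C. Ionescu Tulcea, \emph{Topics in the theory of lifting}, Springer, New York, 1969.

\bibitem{Kal} R.R. Kallman, A generalization of free action, \emph{Duke Math. J.} \textbf{36} (1969), 781--789.

\bibitem{KV} J. Kustermans and S. Vaes, Weight theory for $C^*$-algebraic quantum groups, arXiv:math/9901063.

\bibitem{KM} B.K. Kwa\'sniewski and R. Meyer, Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness, arXiv:1906.06202.

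\bibitem{Lo} V. Losert, A measure space without the strong lifting property, \emph{Math. Ann.} \textbf{239} (1979), 119--128.

\bibitem{N} S. Neshveyev, KMS states on the $C^*$-algebras of non-principal groupoids, \emph{J. Operator Theory} \textbf{70} (2013), 513--530.

\bibitem{N2} S. Neshveyev, A disintegration theorem for non-second-countable \'etale groupoids, arXiv:2607.06010.

\bibitem{NS} S. Neshveyev and N. Stammeier, The groupoid approach to equilibrium states on right LCM semigroup $C^*$-algebras, arXiv:1912.03141.

\bibitem{PT} G.K. Pedersen and M. Takesaki, The Radon--Nikodym theorem for von Neumann algebras, \emph{Acta Math.} \textbf{130} (1973), 53--87.

\bibitem{Re} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Mathematics, vol.~793, Springer, Berlin, 1980.

\bibitem{Ro} J. Rosenblatt, Uniqueness of invariant means for measure-preserving transformations, \emph{Trans. Amer. Math. Soc.} \textbf{265} (1981), 623--636.

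\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras II}, Springer, Berlin, 2003.

\bibitem{Th} K. Thomsen, An introduction to KMS weights, arXiv:2204.01125.

\bibitem{U} D. Ursu, Characterizing traces on crossed products of noncommutative $C^*$-algebras, \emph{Adv. Math.} \textbf{391} (2021), 107955.

\bibitem{W} D.P. Williams, \emph{Crossed products of $C^*$-algebras}, Mathematical Surveys and Monographs, vol.~134, Amer. Math. Soc., Providence, 2007.

\end{thebibliography}
\end{document}
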